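# The Focusing Phase Gate: Collisional Entanglement in Logarithmic Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Known collisional gates between weakly interacting atoms take a time inversely proportional to the scattering length $a$. We show that in three dimensions this dependence can be made logarithmic, with no Feshbach resonance and no increase in trap curvature. The atoms are inflated in an inverted trap and then focused onto each other, and four such collisions give a control-phase gate on motional qubits. For harmonic traps of curvature at most $m\omega^2$ and oscillator length $\lambda$, the gate time at any fixed error is $(2/\omega)\ln(\lambda/|a|)$ plus a constant as $a\to0$. We prove that no protocol with bounded curvature and force improves the coefficient 2. We also prove that the $1/|a|$ law cannot be beaten in the one-dimensional model.

## I. Introduction

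Neutral atoms can be entangled by letting them collide [1–3]. The qubit is stored in internal or motional states, and the contact interaction supplies a state-dependent phase. Such gates were realized in spin-dependent lattices [4] and now exceed 99.7% fidelity [5,6]. They are slow, because the scattering length $a$ is usually much smaller than the trap ground state.

Vager, Segev and Band [7] asked how fast a collisional gate can be. They moved two harmonic wells nonadiabatically to the distance at which the controlled phase grows at its largest rate, $\Omega_{\rm M}\propto a$. Numerically they reached $150/\omega_1$, where $\omega_1$ is an axial frequency, against a time $\pi/\Omega_{\rm M}=128/\omega_1$ that they identified as fundamental. They suggested that a three-dimensional model might do better.

Optimal control has since shortened exchange gates, again in one dimension [8]. The fastest proposals [9,10] take about half a trap period, but they use a Feshbach resonance to make the coupling strong. We know of no gate at fixed trap strength whose duration grows more slowly than $1/|a|$.

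Here we construct an exponentially faster gate and prove it optimal to leading order. Let the trap curvature be at most $m\omega^2$ in magnitude, and put $\lambda=\sqrt{\hbar/m\omega}$. For each error $0<\eta\le1/4$ and all sufficiently small $|a|/\lambda$, the shortest control-phase gate satisfies

$$
2\ln\frac{\lambda}{|a|}-\ln\ln\frac{\lambda}{|a|}-C\;\le\;\omega\tau_{\min}\;\le\;2\ln\frac{\lambda}{\eta|a|}+52 .\tag{1}
$$

Several ingredients have precedents. Squeezing amplifies quadratic couplings [11]. Inverted potentials speed up entanglement by weak long-range forces [12,13]. Focusing strengthens the mean-field interaction of a condensate [14]. What is new is a gate that returns the atoms to their computational subspace, the matching speed limit, and the proof that one dimension does not suffice.

Section II defines the gate and Sec. III the model. Section IV describes the scheme, and Sec. V gives the main theorems. Section VI treats weak collisions and internal-state qubits, and Sec. VII concludes. The appendices contain the analytic estimates.

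## II. Two-Qubit Gate

As in Ref. [7], we accept any member of the family

$$
{\rm P}(\phi)|mn\rangle=e^{i\theta_{mn}}|mn\rangle,\qquad \theta_{00}+\theta_{11}-\theta_{01}-\theta_{10}\equiv\phi \pmod{2\pi}.
$$

Its members differ by single-qubit phases, and $\phi=\pi$ gives the control-phase gate. For an evolution $U$ and computational subspace $W$, define the error

$$
\mathcal E=\min_{\{\theta_{mn}\}}\ \max_{\psi\in W,\ \|\psi\|=1}\|U\psi-{\rm P}(\phi)\psi\| .
$$

Both fidelity measures of Ref. [7] are at least $1-\mathcal E^2$.

Our lower bounds use the following observation. Without interaction, the amplitudes $p_{mn}=\langle mn|U_0|mn\rangle$ factorize, so $p_{00}p_{11}=p_{01}p_{10}$. Suppose that $|\langle mn|U|mn\rangle-p_{mn}|\le\delta$ for all $m,n$. Then each $p_{mn}$ is within $\mathcal E+\delta$ of $e^{i\theta_{mn}}$, which gives $|e^{i\phi}-1|\le4(\mathcal E+\delta)$. Hence

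$$
\mathcal E+\delta\ge\tfrac12|\sin(\phi/2)| .\tag{2}
$$

## III. The Model

Set $\hbar=m=\omega=1$. Two distinguishable atoms move in three dimensions, each in its own harmonic trap:

$$
H=H_a+V,\qquad V=\sum_{i=1}^2\left[\tfrac12\,\mathbf x_i\cdot K_i(t)\mathbf x_i-\mathbf f_i(t)\cdot\mathbf x_i\right].\tag{3}
$$

The real symmetric matrices $K_i$ and the forces $\mathbf f_i$ are piecewise constant, with any finite number of pieces. They obey

$$
\|K_i\|\le1,\qquad|\mathbf f_i|\le l_0 .
$$

Negative curvature is allowed; the maxima of a sinusoidal lattice provide it with the same magnitude as the minima. For the traps of Ref. [7], $\omega$ is the transverse frequency.

At rest, $K_i=1$ and the traps are centred at $\pm l_0\mathbf e_x/2$, with $l_0\ge1$ fixed. Each qubit consists of the ground state and the first excited state along $x$.

Let $\mathbf R=(\mathbf x_1+\mathbf x_2)/2$ and $\mathbf r=\mathbf x_1-\mathbf x_2$. The operator $H_a$ is the kinetic energy $H_0=-\frac14\Delta_R-\Delta_r$ with the zero-range boundary condition $\Psi\propto1/r-1/a+o(1)$ as $r\to0$. The scattering length $a\neq0$ is constant.

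We use the standard scattering theory of $H_a$ [15]. The limits $\Omega_\pm$ of $\Omega(t)=e^{itH_a}e^{-itH_0}$ as $t\to\pm\infty$ exist strongly, and $\Omega_-=\Omega_+S$ with

$$
S=1-P_0+P_0\,\frac{1-ika}{1+ika}.\tag{4}
$$

Here $k=|\mathbf p_1-\mathbf p_2|/2$, and $P_0$ projects onto zero relative angular momentum.

We write $U$ and $U_0$ for the evolutions with and without interaction. Constants $C$ depend only on $l_0$ and, where relevant, on a bound $M$ for the number of vibrational quanta.

## IV. Optimization of the Gate

A wave packet focused to width $1/w$ has density $w^3$ for a time $w^{-2}$, so it collects a phase of order $aw$. Inflating it to width $w$, from which it can be so focused, takes only a time $\ln w$. Once $|a|w\gg1$, Eq. (4) becomes

$$
Q=1-2P_0,
$$

which does not depend on the collision energy. This suggests the following scheme.

*(a) Bring the atoms to a common centre and inflate them. (b) Focus them onto each other four times, reversing one mode of one atom between collisions. (c) Deflate and separate them.*

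Take $w\ge3$. Let $\Lambda$ be the unitary dilation of all coordinates by $w$, and $\Pi$ the inversion of all coordinates. Let $\Pi_x$ and $\Pi_y$ reverse the $x$ and $y$ coordinate of atom 1 only. Put

$$
F(t)=e^{-itH_0},\qquad L=\exp\left[-\tfrac{i\pi}{4}\left(H_0+\tfrac12\mathbf x_1^2+\tfrac12\mathbf x_2^2\right)\right].
$$

The steps are listed below. Forces vanish after the approach, and global phases are omitted.

| Step | Controls | Duration | Action without interaction |
|---|---|---|---|
| Axis exchange | $K_2$ has eigenvalue $\frac14$ along $\mathbf e_x-\mathbf e_y$ and 1 otherwise; $K_1=1$; centres held fixed | $2\pi$ | exchanges the $x$ and $y$ modes of atom 2 |
| Approach | $K_i=1$, $\mathbf f_{1,2}=\pm l_0\mathbf e_x/4$ | $\pi$ | moves both atoms to rest at the origin, with single-qubit phases |
| Inflation | $K_i=-1$, then $+1$ | $\ln w$, $\pi/4$ | $\Lambda L$ |
| Collision | $K_i=1$, then $0$, then $1$ | $\pi/4$, $2$, $\pi/4$ | $LF(2)L=\Pi F(-2)$ |
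| Pause | $K_1=\mathbf e_x\mathbf e_x^T$ or $\mathbf e_y\mathbf e_y^T$; $K_2=0$ | $\pi$ | $\Pi_x$ or $\Pi_y$; the other five modes fly freely |
| Deflation | $K_i=1$, then $-1$ | $\pi/4$, $\ln w$ | $L\Lambda^{-1}$ |

The approach is the usual bang-bang transport [16]. The other entries follow from the classical equation $\ddot B=-KB$, which fixes a quadratic evolution up to a phase.

For the exchange and the pause, half a period reverses a mode and a full period restores it. For inflation, start from $(B,\dot B)=(1,i)$. The inverted trap gives $B=e^{i\pi/4}(e^t-ie^{-t})/\sqrt2$, and the following eighth of a period gives $e^{i\pi/4}(w,i/w)$. Deflation is the time reverse. In the collision step, $(w,i/w)$ becomes

$$
B=\frac{-wt+i(2+t)/w}{\sqrt2},\qquad \dot B=\frac{-w+i/w}{\sqrt2}\tag{5}
$$

during the free flight $-1\le t\le1$, and ends as $(-w+2i/w,\,-i/w)$.

Free flight barely affects an inflated state, since $F(t)\Lambda=\Lambda F(t/w^2)$. Two lemmas, proved in Appendix B, account for the interaction. In them $\chi$ and $\chi'$ are states of the centred unit trap with at most $M$ quanta and norm at most 2.

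**Lemma 1.** *Consider the exchange or the approach acting on a state with at most $M$ quanta, inflation acting on $\chi$, or a pause or deflation acting on $\Lambda\chi$. In each case the interaction changes the outcome by at most $C|a|\ln w$ in norm.*

**Lemma 2.** *Let $\zeta=wa/\sqrt8$ and*

$$
S_\zeta=1-P_0+P_0\,\frac{1-i\zeta r}{1+i\zeta r}.
$$

*The collision step takes $\Lambda\chi$ to $\Pi\Lambda\chi'$, up to a fixed global phase and an error of at most*

$$
\|S_\zeta\chi-\chi'\|+C(|a|+w^{-2}).
$$

## V. Analytical Results

The gate consists of the exchange, the approach, inflation, four collisions, deflation, and the approach and exchange in reverse. The collisions are separated by the pauses $\Pi_x,\Pi_y,\Pi_x$.

**Theorem 1.** *This sequence has duration $\tau=2\ln w+8+23\pi/2$ and implements ${\rm P}(\pi)$ with*

$$
\mathcal E\le\frac{16\sqrt2}{w|a|}+C\left(|a|\ln w+w^{-2}\right).\tag{6}
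$$

*Proof.* The duration is the sum of the table entries. Let $b_i^\dagger$ and $c_i^\dagger$ create quanta of atom $i$ along $x$ and $y$. After the exchange and the approach, the computational states are

$$
|0\rangle,\quad b_1^\dagger|0\rangle,\quad c_2^\dagger|0\rangle,\quad b_1^\dagger c_2^\dagger|0\rangle .
$$

Define $b_\pm=(b_1\pm b_2)/\sqrt2$ and $c_\pm=(c_1\pm c_2)/\sqrt2$, so that $+$ labels centre-of-mass modes and $-$ relative modes. Consider the nine-dimensional space spanned by

$$
|0\rangle,\quad b_j^\dagger|0\rangle,\quad c_{j'}^\dagger|0\rangle,\quad b_j^\dagger c_{j'}^\dagger|0\rangle,\qquad j,j'=\pm .
$$

The relative wave functions of these states are a Gaussian times $1$, $r_x$, $r_y$ or $r_xr_y$. Only the first is an $s$ wave. Thus $Q$ equals $-1$ on the four basis states with no minus label, and $+1$ on the other five.

The flip $\Pi_x$ sends $b_\pm\to-b_\mp$, and $\Pi_y$ sends $c_\pm\to-c_\mp$. Conjugating $Q$ by $1,\Pi_x,\Pi_y,\Pi_x\Pi_y$ therefore gives four diagonal operators $Q_{jj'}$. Each equals $-1$ exactly on $|0\rangle$, $b_j^\dagger|0\rangle$, $c_{j'}^\dagger|0\rangle$ and $b_j^\dagger c_{j'}^\dagger|0\rangle$. The ideal sequence is

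$$
Q\,\Pi_x\,Q\,\Pi_y\,Q\,\Pi_x\,Q=\Pi_y\,Q_{+-}Q_{--}Q_{-+}Q_{++}.
$$

In the product on the right, the vacuum changes sign four times, each one-quantum state twice, and each two-quantum state once. The remaining $\Pi_y$ acts trivially on the computational states. The result is ${\rm diag}(1,1,1,-1)$. The factors $L$ and $\Pi$ depend only on the total number of quanta and contribute single-qubit phases.

All intermediate ideal states lie in the nine-dimensional space. For a normalized $\chi$ in it, the relative part of $P_0\chi$ is the ground state, in which $\langle r^{-2}\rangle=1$. Therefore

$$
\|(S_\zeta-Q)\chi\|=\left\|\frac{2}{1+i\zeta r}P_0\chi\right\|\le\frac2{|\zeta|}=\frac{4\sqrt2}{w|a|}.
$$

Apply Lemma 2 with $\chi'=Q\chi$ to each collision and Lemma 1 to the other steps. The free flight in each pause costs $Cw^{-2}$. The errors add because the evolution is unitary, which gives Eq. (6). ∎

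The choice $w=46/(\eta|a|)$ gives the upper bound in Eq. (1). The choice $w=a^{-2}$ gives an error $O(|a|\ln(1/|a|))$ in a time less than $4\ln(1/|a|)+45$.

The next theorem covers every protocol in the model, including anisotropic, rotating and unequal traps.

**Theorem 2.** *Any protocol that implements ${\rm P}(\phi)$ with $\mathcal E\le\frac14|\sin(\phi/2)|$ has a duration $\tau$ satisfying*

$$
C|a|\,e^{\tau/2}\sqrt{1+\tau}\ \ge\ |\sin(\phi/2)|.\tag{7}
$$

*Proof.* Appendix C shows that for each computational state $\psi$,

$$
\|U(t,0)\psi-U_0(t,0)\psi\|\le C|a|\,e^t\sqrt{1+t}.\tag{8}
$$

The same holds for evolution backward from time $\tau$. Write

$$
\langle\psi|U(\tau,0)|\psi\rangle=\langle U(\tau/2,\tau)\psi\,|\,U(\tau/2,0)\psi\rangle
$$

and apply Eq. (8) to both factors. This gives $\delta\le C|a|e^{\tau/2}\sqrt{1+\tau}$ in Eq. (2). ∎

Either $\tau>2\ln(1/|a|)$, or we may insert $\tau\le2\ln(1/|a|)$ under the square root in Eq. (7). In both cases the lower bound in Eq. (1) follows.

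In one dimension a focus has density $w$ for a time $w^{-2}$, so focusing should not help. Appendix D proves that no other harmonic control helps either.

**Theorem 3.** *Consider the one-dimensional version of Eq. (3), with interaction $\gamma\delta(x_1-x_2)$, $|\gamma|<1$, $|K_i|\le1$ and arbitrary forces. Any protocol with $\mathcal E\le\frac14|\sin(\phi/2)|$ has*

$$
\tau\ge\frac{1-|\gamma|}{4|\gamma|}\,|\sin(\phi/2)|-1 .
$$

This includes the Hamiltonian of Ref. [7], where $\gamma\propto a$. The $1/|a|$ scaling found there is thus optimal for that model, and it is a consequence of freezing the transverse motion.

## VI. Further Applications of the Focusing Procedure

Theorem 1 uses collisions with $k|a|\gg1$. For real atoms the zero-range description then requires $|a|$ to be large compared with the range of the potential. Logarithmic time is also attainable with collisions at $k|a|\ll1$, and for any phase.

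**Theorem 4.** *Fix $\phi$ and $\eta>0$. For every sufficiently large $N$, and then all sufficiently small $|a|$, ${\rm P}(\phi)$ can be implemented with error at most $\eta$ in a time at most $N[2\ln(1/|a|)+C]$. The protocol uses $N$ collisions, each with $|\zeta|\le3/N$.*

*Proof.* Omit the axis exchange. Between approach and separation, repeat $N$ times a cycle of inflation, one collision, deflation and a phase step.

The phase step lasts $4\pi$. In it, mode $j$ makes one full oscillation at a frequency in $[\frac12,1]$ and spends the remaining time at frequency 1. This gives each mode an arbitrary phase, with interaction error $C|a|$ (Appendix B).

Up to conjugation by $L$, and in the sense of Lemma 2, a cycle is $\mathcal LS_\zeta$, where $\mathcal L=\exp(-i\sum_j\alpha_jn_j)$. Choose the six $\alpha_j$ and $2\pi$ rationally independent, so that $\mathcal L$ has distinct eigenvalues on the Fock states. With $A=rP_0$,

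$$
\|(S_\zeta-1+2i\zeta A)\chi\|\le2\zeta^2\|r^2\chi\| .
$$

Let $\psi=|mn\rangle$ and $A_{mn}=\langle\psi|A|\psi\rangle$, and rescale $\mathcal L$ by a phase so that $\mathcal L\psi=\psi$. Given $\delta>0$, choose a finite combination $v$ of Fock states orthogonal to $\psi$ with $\|(A-A_{mn})\psi-v\|\le\delta$. The equation $(1-\mathcal L^{-1})\xi=2iv$ has a solution $\xi$ with finitely many quanta. For $\chi=\psi+\zeta\xi$, expansion in $\zeta$ gives

$$
\|S_\zeta\chi-e^{-2i\zeta A_{mn}}\mathcal L^{-1}\chi\|\le2|\zeta|\delta+C_\delta\zeta^2 .
$$

Put $\zeta=\zeta_0/N$ and apply Lemmas 1 and 2 to each cycle. Apart from single-qubit phases, $\psi$ returns with phase $-2\zeta_0A_{mn}$ and an error of at most

$$
2|\zeta_0|\delta+C_\delta/N+NC_\delta(|a|\ln w+w^{-2}).
$$

Since $w=\sqrt8\,|\zeta_0|/(N|a|)$, this is made small by choosing $\delta$, then $N$, then $a$.

It remains to compute the phase. In the relative ground state, $A_{00}=\langle r\rangle=\sqrt{8/\pi}$. Half of each one-quantum state is a relative $p$ wave, so $A_{01}=A_{10}=A_{00}/2$.

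The state $|11\rangle$ has weight $1/2$ in the relative ground state. It has weight $1/6$ in the first excited $s$ state, where $\langle r\rangle=\frac32A_{00}$, and the rest is a $d$ wave. The two $s$ components have orthogonal centre-of-mass states, so $A_{11}=\frac34A_{00}$.

The controlled phase is therefore $-3\sqrt{2/\pi}\,\zeta_0$. Modulo $2\pi$, it takes every value for some $\zeta_0$ with the sign of $a$ and $0<|\zeta_0|<3$. ∎

The procedure also applies to internal-state qubits in state-dependent traps [1,4], where one collision is enough. Both atoms start in the motional ground state. Atom 1 in state $|1\rangle$ and atom 2 in state $|0\rangle$ undergo approach, inflation, one collision, deflation and separation. The other two components stay in their resting traps.

By Lemma 2, the pair $|10\rangle$ acquires the sign $-1$. Appendix B bounds the interaction of the other pairs. We obtain ${\rm P}(\pi)$ with

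$$
\tau=2\ln w+2+3\pi,\qquad \mathcal E\le\frac{4\sqrt2}{w|a|}+C\left(|a|\sqrt w+w^{-2}\right).
$$

The noninteracting amplitudes still factorize, so Theorem 2 applies. The optimal leading term is again $2\ln(1/|a|)$.

## VII. Conclusion

For weakly interacting atoms in harmonic traps of bounded curvature, the shortest collisional control-phase gate takes $(2+o(1))\,\omega^{-1}\ln(\lambda/|a|)$. An explicit sequence of constant pulses attains this value. In the one-dimensional model the time is at least of order $1/|a|$.

These are asymptotic results for an ideal model. The constants $C$ have not been evaluated, so we claim no fidelity for a particular atom. The traps must remain harmonic over a radius $w\lambda$, of order $\lambda^2/|a|$ or more, and the pulses must be accurate enough to refocus such a cloud. Where a Feshbach resonance is available, the gates of Refs. [9,10] remain faster. It is open how much of the gain survives anharmonicity, what the coefficient is when traps cannot be inverted, and whether the $\ln\ln$ term in Eq. (1) can be removed.

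## Appendix A: The basic estimate

We use the standard wave packets of quadratic Hamiltonians [17]. The centre of atom $i$ obeys $\ddot{\mathbf X}_i=-K_i\mathbf X_i+\mathbf f_i$. Its complex $3\times3$ width matrix obeys $\ddot B_i=-K_iB_i$, with

$$
B_i^T\dot B_i=\dot B_i^TB_i,\qquad B_i^\dagger\dot B_i-\dot B_i^\dagger B_i=2i .\tag{A1}
$$

Then $\Sigma_i=B_iB_i^\dagger$ is real, and $Z_i=\dot B_iB_i^{-1}$ is symmetric with ${\rm Im}\,Z_i=\Sigma_i^{-1}$. A noninteracting solution with at most $M$ quanta has the form

$$
\psi=\mathcal P(\mathbf y_1,\mathbf y_2;t)\prod_i(\det\Sigma_i)^{-1/4}\exp\left[\tfrac i2\mathbf s_i\cdot Z_i\mathbf s_i+i\dot{\mathbf X}_i\cdot\mathbf s_i\right].
$$

Here $\mathbf s_i=\mathbf x_i-\mathbf X_i$, $\mathbf y_i=\Sigma_i^{-1/2}\mathbf s_i$, and $\mathcal P$ is a polynomial of degree at most $M$. Its coefficients are bounded by $C\|\psi\|$, because all norms on such polynomials are equivalent.

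Define

$$
\mathbf Y=\mathbf X_1-\mathbf X_2,\qquad\Sigma=\Sigma_1+\Sigma_2,\qquad\rho=(\det\Sigma)^{-1/2}e^{-\mathbf Y\cdot\Sigma^{-1}\mathbf Y/2}.
$$

Let $G=1+|\mathbf X_1|+\|B_1\|$, or $G=0$ on intervals where $V=0$.

**Lemma 3.** *Let $\kappa(t)$ be Lipschitz, with $\kappa\ge\max(1,\|\dot B_1\|,\|\dot B_2\|,|\dot{\mathbf Y}|)$, and let $\|\psi\|\le2$. Then*

$$
\|U(t_1,t_0)\psi(t_0)-\psi(t_1)\|\le C|a|\left\{\sum_{t=t_0,t_1}\sqrt{\frac\rho\kappa}+\int_{t_0}^{t_1}\left(\kappa^{3/2}+\frac{|\dot\kappa|+G}{\kappa^{3/2}}\right)\sqrt\rho\,dt\right\}.
$$

*Proof.* Let $g$ be smooth, equal to 1 on $[0,\frac12]$ and to 0 on $[1,\infty)$. Denote restriction to $\mathbf r=0$ by a subscript $c$, and set

$$
\Psi=\psi-a\,\psi_c\,h,\qquad h=g(\kappa r)/r .
$$

This function satisfies the zero-range boundary condition. Functions of this form, with $\psi$ any Schwartz function, make up a dense domain on which $H$ is real and symmetric. Thus $H$ has self-adjoint extensions, and the argument holds for any of them. When $V=0$ we use $H_a$ itself.

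Restricting the noninteracting Schrödinger equation to $\mathbf r=0$ gives

$$
i\dot\psi_c=-\tfrac14\Delta_R\psi_c-(\Delta_r\psi)_c+V_c\psi_c .
$$

It follows that

$$
(i\partial_t-H)\Psi=a\left[(\Delta_r\psi)_c\,h+(V-V_c)\psi_c\,h-\psi_c\,\frac{\kappa^2g''(\kappa r)}r-i\psi_c\,\dot h\right].\tag{A2}
$$

The $L^2(d^3r)$ norms of $h$, $rh$, $\kappa^2g''/r$ and $\dot h$ are at most $C$ times $\kappa^{-1/2}$, $\kappa^{-3/2}$, $\kappa^{3/2}$ and $|\dot\kappa|\kappa^{-3/2}$, respectively. On the support of $h$ we have $r\le1$, so

$$
|V-V_c|\le CrG(1+|\mathbf y_1|_c).
$$

By Eq. (A1), $|B_iu|\,|\dot B_iu|\ge1$ for every unit vector $u$. Hence $\|\Sigma_i^{-1/2}\|=\|B_i^{-1}\|\le\kappa$. Also $\|Z_i\|\le\kappa^2$ and $|Z_i\mathbf s_i|\le\kappa|\mathbf y_i|$. The mean momenta enter $\nabla_r$ only through $\dot{\mathbf Y}/2$. Therefore

$$
(1+|\mathbf y_1|)|\psi|+\kappa^{-2}|\Delta_r\psi|\le C\prod_i(\det\Sigma_i)^{-1/4}e^{-|\mathbf y_i|^2/4}.
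$$

At $\mathbf r=0$, the square of the right side integrates over $\mathbf R$ to $C\rho$, by Gaussian convolution. So the norm of Eq. (A2) is at most $C|a|$ times the integrand in the lemma, and $\|\Psi-\psi\|\le C|a|\sqrt{\rho/\kappa}$. Duhamel's formula completes the proof. ∎

## Appendix B: Errors of the individual steps

*Proof of Lemma 1.* We apply Lemma 3 in three situations.

1. In the exchange, the approach, their reverses and the phase step of Theorem 4, the duration and $\kappa,G,\rho$ are all bounded by $C$. The error is at most $C|a|$.
2. In the inverted trap, $|B|=|\dot B|=\sqrt{\cosh2t}$. Take $\kappa=e^t$, so that $\rho\le Ce^{-3t}$ and $G\le Ce^t$. The integrand is bounded, and the error is at most $C|a|\ln w$. Deflation is the same in reverse.
3. In each pause and each interval of length $\pi/4$, atom 2 has $B_2$ proportional to the identity, with modulus at least $w/\sqrt2$. Since $\Sigma\ge\Sigma_2$, we have $\rho\le Cw^{-3}$, even while a mode of atom 1 passes through its own focus. With $\kappa=2w$ and $G\le Cw$, the error is at most $C|a|$. ∎

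*Proof of Lemma 2.* The two intervals of length $\pi/4$ are covered by case 3. Put $T=F(1)L\Lambda$, so that $T\chi$ is the noninteracting state at the focus.

Extend the free flight (5) to all $t$. Then $\rho\le C(w|t|)^{-3}$, and we may take $\kappa=w$ and $G=0$. Since $\int_1^\infty t^{-3/2}dt$ converges, Lemma 3 gives

$$
\|[\Omega_--\Omega(-1)]T\chi\|+\|[\Omega_+-\Omega(1)]T\chi'\|\le C|a| .
$$

Using $\Omega_-=\Omega_+S$, we obtain

$$
\|e^{-2iH_a}L\Lambda\chi-F(2)L\Lambda\chi'\|=\|\Omega(-1)T\chi-\Omega(1)T\chi'\|\le\|ST\chi-T\chi'\|+C|a| .
$$

By Eq. (5) at $t=0$, $T=T_0F(-1/w^2)$, where

$$
T_0^\dagger\mathbf x_iT_0=\sqrt2\,\mathbf p_i/w,\qquad T_0^\dagger\mathbf p_iT_0=-w\,\mathbf x_i/\sqrt2 .
$$

The operator $T_0$ commutes with $P_0$, and $T_0^\dagger kT_0=wr/\sqrt8$. Thus $T_0^\dagger ST_0=S_\zeta$.

Finally, $LF(2)L\Lambda=\Pi\Lambda F(-2/w^2)$ up to a phase. The factors $F(-1/w^2)$ and $F(-2/w^2)$ change $\chi$ and $\chi'$ by at most $Cw^{-2}$. ∎

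For the internal-state gate, consider a pair with one resting atom. The three cases above apply, using the width of the moving atom. During the free flight, $\rho\le C(1+w|t|)^{-3}$, and Lemma 3 with $\kappa=2w$ gives $C|a|\sqrt w$. The pair with both atoms at rest has error at most $C|a|\tau\le C|a|\sqrt w$.

## Appendix C: The speed limit in three dimensions

We prove Eq. (8). Regard $\mathbf B=(B_1,B_2)$ as a vector with the Frobenius norm, and put

$$
\beta=|\mathbf B|=\sqrt{{\rm tr}\,\Sigma},\qquad q^2=|\mathbf B|^2+|\dot{\mathbf B}|^2 .
$$

The bound $\|K_i\|\le1$ gives $|\dot q|\le q$. Equation (A1) gives $\beta|\dot{\mathbf B}|\ge6$, and hence $q^2\ge12$. The same growth estimate for the centres shows that $q$, $|\mathbf X_i|$, $|\dot{\mathbf X}_i|$ and $|\ddot{\mathbf X}_i|$ are all at most $Ce^t$.

Take $\kappa=q+|\dot{\mathbf Y}|$. Work on $I=[n,n+1]$, extending the controls if necessary. There $\kappa$, $|\dot\kappa|$, $G$ and $|\ddot{\mathbf Y}|$ are at most $E=Ce^n$. Also, $q$ varies by at most a factor $e$, so it may be treated as constant in the bounds.

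Let $\mathsf C$ and $\mathsf S$ be the real fundamental solutions started at a point $t_0\in I$, so that $B(t)=\mathsf CB(t_0)+\mathsf S\dot B(t_0)$. With $u=|t-t_0|\le1$, iteration of the equation gives

$$
\|\mathsf C\|\le\cosh1,\qquad\|\mathsf S-(t-t_0)\|\le\sinh u-u\le0.2\,u .\tag{C1}
$$

*The smallest width.* Let $\sigma^2$ be the smallest eigenvalue of $\Sigma$. Then

$$
\sigma^{-2}\le{\rm tr}\,\Sigma_1^{-1}={\rm Im}\,{\rm tr}\,Z_1=\frac d{dt}\arg\det B_1 .
$$

For $t>t_0=n$, write $B_1(t)=\mathsf S\,[\mathsf S^{-1}\mathsf C+Z_1(n)]\,B_1(n)$. The matrix $\mathsf S$ is real and invertible, and $\mathsf S^{-1}\mathsf C$ is real symmetric because the flow is symplectic. The bracket therefore has positive definite imaginary part, so its three eigenvalues stay in the upper half-plane. Hence

$$
\int_I\sigma^{-2}dt\le3\pi .\tag{C2}
$$

*The largest width.* Now let $t_0$ minimize $\beta$ on $I$. By Eq. (C1),

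$$
0.8\,u\,|\dot{\mathbf B}(t_0)|\le\beta(t)+\cosh(1)\,\beta(t_0)\le3\beta(t).
$$

This gives $\beta(t)\ge q(t_0)|t-t_0|/5$. We also have $\beta\ge6/q$ and $|\dot\beta|\le q$. Thus

$$
\int_I\frac{dt}\beta\le C\,\frac{\ln q}q,\qquad\int_I\frac{|\dot\beta|}\beta\,dt\le C\ln q .\tag{C3}
$$

*The main term.* The largest eigenvalue of $\Sigma$ lies between $\beta^2/3$ and $\beta^2$. Therefore

$$
\rho\le\sqrt3\,\sigma^{-2}\mu,\qquad\mu=\beta^{-1}e^{-|\mathbf Y|^2/2\beta^2}.
$$

The Cauchy–Schwarz inequality and Eq. (C2) give

$$
\int_I\kappa^{3/2}\sqrt\rho\,dt\le C\left[\int_I\Big(q^3+\sum_j|\dot Y_j|^3\Big)\mu\,dt\right]^{1/2}.
$$

By Eq. (C3), the $q^3$ term inside the bracket is at most $CE^2\ln E$. For the others, put $z=Y_j/\beta$ and $\Phi(z)=\int_0^ze^{-s^2/2}ds$. Then

$$
|\dot Y_j|^3\mu\le\dot Y_j|\dot Y_j|\left[\frac{d\Phi(z)}{dt}+ze^{-z^2/2}\,\frac{\dot\beta}\beta\right].
$$

Both $\Phi$ and $ze^{-z^2/2}$ are bounded, while $\dot Y_j|\dot Y_j|$ and its derivative are at most $2E^2$. Integrate the first term by parts and use Eq. (C3) for the second. The result is again at most $CE^2\ln E$. So the main term is at most $CE\sqrt{\ln E}$.

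*The other terms.* Equations (C2) and (C3) give $\int_I\sqrt\rho\,dt\le C$, so the rest of the integral in Lemma 3 is at most $CE$. The endpoint terms are at most $CE$, because $\rho\le\sigma^{-3}\le\kappa^3$.

Summing over $n\le t$ proves Eq. (8). ∎

## Appendix D: The speed limit in one dimension

We use the smoothing argument of Kato [18]. First take a bounded interaction $v(x_1-x_2)$ with $\int|v|=|\gamma|$. Write $v=v_1v_2$, with real factors and $|v_1|=|v_2|$. Let $x(t)$ be the relative coordinate in the noninteracting Heisenberg picture.

For $0<u=t-t'\le1$, the commutator $[x(t),x(t')]$ is a scalar of modulus $s_1+s_2$. Here $s_i$ solves $\ddot s_i=-K_is_i$ with $s_i(t')=0$ and $\dot s_i(t')=1$. It does not depend on the forces. Sturm comparison gives $s_i\ge\sin u\ge0.84\,u$.

Up to scale, $x(t)$ and $x(t')$ are thus a canonical pair. The Hilbert–Schmidt bound in that degree of freedom gives

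$$
\|v_j(x(t))\,v_{j'}(x(t'))\|\le\frac{|\gamma|}{\sqrt{2\pi(s_1+s_2)}}\le\frac{|\gamma|}{\sqrt{8|t-t'|}} .
$$

On a unit interval, $\sup_t\int|t-t'|^{-1/2}dt'=\sqrt8$. By the Schur test, each of these kernels defines an operator of norm at most $|\gamma|$ on square-integrable functions of time. The same is true after restriction to $t>t'$.

Let $J_j$ map a state $\psi$ to the function $t\mapsto v_j(x(t))\psi$. Then $\|J_j\|^2=\|J_jJ_j^\dagger\|\le|\gamma|$. The $n$th Dyson term is $(-i)^nJ_1^\dagger\mathcal G^{n-1}J_2$, where $\mathcal G$ has kernel $v_2(x(t))v_1(x(t'))$ for $t>t'$. Its norm is at most $|\gamma|^n$.

Summing the series and adding the errors of successive unit intervals yields

$$
\|U(\tau,0)-U_0(\tau,0)\|\le(\tau+1)\,\frac{|\gamma|}{1-|\gamma|}.
$$

This bound depends only on $\int|v|$, so it persists in the limit $v\to\gamma\delta$. Equation (2) now gives Theorem 3. ∎
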